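\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Singular components and Kazhdan--Lusztig polynomials]
{Singular components of Schubert varieties and a conjecture of Billey and Weed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x\le w$ be permutations and let $m$ be the value at $1$ of the Kazhdan--Lusztig polynomial $P_{x,w}$.
We show that the Schubert cell $Y_x$ lies on at most $\binom m2$ irreducible components of the singular locus of the Schubert variety $X_w$,
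and that this is sharp for every $m$.
We also describe the pairs with $m=2$, which solves a problem of Woo, and we prove the remaining cases of a conjecture of Billey and Weed concerning $m=3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The upper triangular subgroup of $\GL_n(\C)$ acts on the variety of complete flags $V_1\subset\dots\subset V_n=\C^n$.
Its orbits are the Schubert cells $Y_w$, $w\in S_n$, and their closures are the Schubert varieties $X_w$.
For $x\le w$ in the Bruhat order, the Kazhdan--Lusztig polynomial $P_{x,w}$ records the local intersection cohomology of $X_w$ along $Y_x$ \cite{KL79, KL80}.
By a theorem of Deodhar \cite{Deo}, $P_{x,w}(1)=1$ exactly when $X_w$ is smooth along $Y_x$.

The irreducible components of the singular locus of $X_w$, which we call \emph{singular components}, are known explicitly \cite{BW, Cor, KLR, Man1}.
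Much less is known about $P_{x,w}$ away from their generic points. Our first result limits the number of components that can meet.

\begin{theorem} \label{thm: bound}
Let $x\le w$ and $m=P_{x,w}(1)$. Then $Y_x$ lies on at most $\binom m2$ singular components of $X_w$.
The bound is attained for every $m$, and it can only be attained if $P_{x,w}=1+(m-1)q^h$ for some $h$.
\end{theorem}

Billey and Weed asked whether the singular components yield bounds for $P_{e,w}(1)$ \cite[Appendix]{Woo}. Theorem \ref{thm: bound} gives such a bound at every point.
The case $x=e$, $m=2$ goes back to Billey and Braden \cite{BB}.

The permutations with $P_{e,w}(1)=2$ were characterized by Woo \cite{Woo}, confirming a conjecture of \cite{BB}.
In [ibid., \S1] he posed the problem of describing all pairs with $P_{x,w}(1)=2$. Here is a solution.

\begin{theorem} \label{thm: two}
We have $P_{x,w}(1)=2$ if and only if the following conditions hold.
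\begin{enumerate}
\item $Y_x$ lies on exactly one singular component $X_y$, and $P_{y,w}(1)=2$.
\item $X_y$ is smooth along $Y_x$.
\item The tangent spaces of $X_w$ have the same dimension along $Y_x$ and along $Y_y$.
\end{enumerate}
\end{theorem}

The first condition is read off from the list of singular components, and the other two amount to counting transpositions.

The third result was conjectured by Billey and Weed \cite[Conjecture A.5]{Woo}.

\begin{theorem} \label{thm: three}
Suppose that $P_{e,w}(1)=3$. Then $X_w$ has at most three singular components.
If it has three, then $P_{e,w}=1+2q^a$ for some $a$. Otherwise, $P_{e,w}=1+q^a+q^b$ with $0<a<b$.
\end{theorem}

The case of a single component was recently proved by Burrull, Li and Zeng \cite{BLZ}. We quote that case and prove all the others.
Two further results are closely related.
Gaetz and Gao \cite{GG} determined the least positive exponent in $P_{e,w}$.
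Dou \cite{Dou} showed that local divisor classes are detected at the generic points of the singular components.
This bounds the number of components through a point from below, whereas Theorem \ref{thm: bound} bounds it from above.

We use two auxiliary tools from the work of Lapid \cite{Lap} on pairs with $P_{x,w}=1$.
They are Gasharov's injection \cite{Gas} and the set where two rank functions coincide.
For singular pairs, we apply the injection to $X_w$ and to a singular component simultaneously, and we use the coincidence set to recover a component from four entries of $w$.
An outline is given at the end of the next section.
We do not know whether the last assertion of Theorem \ref{thm: three} remains true when $e$ is replaced by an arbitrary $x$. The other assertions do.

\section{Statement of main results}

\subsection{Notation and preliminaries}
For $w\in S_n$ let $\ell(w)$ be its length, $\Gamma_w=\{(i,w(i))\}$ its graph, and $r_w(i,j)=\#\{u\le i:w(u)\le j\}$ its rank function.
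Thus $x\le w$ if and only if $r_x\ge r_w$. In this case put $\ell(w,x)=\ell(w)-\ell(x)$ and, as in \cite{Lap},
\[
L_{(w,x)}=\{p:r_x(p)=r_w(p)\},\qquad \RR_{(w,x)}=\{\text{transpositions }t:x<xt\le w\}.
\]
We call $L_{(w,x)}$ the \emph{level set}, and we define the \emph{excess}
\[
\delta(w,x)=\#\RR_{(w,x)}-\ell(w,x).
\]
The tangent spaces of $X_w$ along $Y_x$ have dimension $\ell(w)+\delta(w,x)$ \cite{LS}.
The \emph{slice} $Z_{x,w}$ is the intersection of $X_w$ with the opposite cell through $x$.
The point $x$ has a neighborhood in $X_w$ isomorphic to $Y_x\times Z_{x,w}$, compatibly with the Schubert subvarieties \cite{KL79}.

We write $F_w(x)=P_{x,w}(1)$, which is $0$ unless $x\le w$.
Recall that $2\deg P_{x,w}<\ell(w,x)$ if $x<w$, and that by \cite{Irv, BM}
\begin{equation} \label{eq: mono}
P_{x,w}-P_{z,w}\text{ has non-negative coefficients if }x\le z.
\end{equation}

For points $p=(i,j)$ and $p'=(i',j')$ with $i<i'$ we write $p<p'$ if $j<j'$, and $p\succ p'$ if $j>j'$.
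Unless stated otherwise, order-theoretic terms applied to points refer to $\succ$.
A subset $S\subset\Gamma_w$ flattens to a permutation $w_S$, its \emph{pattern}.
Let $\kappa(S)=P_{e,w_S}(1)$, and let $\gamma(S)$ be the first Betti number of the Hasse diagram of $S$.

The edges of the Hasse diagram of $\Gamma_w$ correspond to the coatoms of $[e,w]$, and the number of atoms is $n$ minus the number of its connected components (cf.~\cite{BMB}).
The coefficient of $q$ in $P_{e,w}$ is the number of coatoms minus the number of atoms \cite{Dy}. Thus
\begin{equation} \label{eq: gamma}
[q]P_{e,w}=\gamma(\Gamma_w).
\end{equation}

We will use the following case of \cite[Theorem 4]{BB}.
Let $W'$ be the group permuting each of several disjoint sets of positions, and let $\phi:S_n\to W'$ be the flattening on these sets.
If $u$ is a maximal element of $[e,w]\cap xW'$, then
\begin{equation} \label{eq: BB}
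F_w(x)\ge F_w(u)\,F_{\phi(u)}(\phi(x)),
\end{equation}
where the last factor is computed in $W'$. Taking $u=w$ and using \eqref{eq: mono} and \eqref{eq: gamma}, we get
\begin{equation} \label{eq: patterns}
F_w(e)\ge\kappa(S)\kappa(S')\ \text{ for disjoint }S,S'\subset\Gamma_w,\qquad F_w(e)\ge\kappa(S)\ge1+\gamma(S).
\end{equation}

\subsection{Symmetries}
Let $w_0$ be the longest element. The maps $w\mapsto w^{-1}$ and $w\mapsto w_0ww_0$ preserve the Bruhat order and the Kazhdan--Lusztig polynomials.
Each of them reverses $\succ$, so every statement about this order has a \emph{dual}.
Their composition preserves $\succ$ and reverses $<$.

\subsection{The singular components} \label{sec: comps}
Let $\MM(w)$ be the set of $y$ such that $X_y$ is a singular component of $X_w$, and let $\MM(w,x)=\{y\in\MM(w):x\le y\}$.
Consider the following pairs $(w',y')$ in $S_N$. Dots stand for a decreasing, possibly empty, string.
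\begin{description}
\item[Type I] $k,l\ge1$, $N=k+l+2$,
\begin{align*}
w'&=(N,\ k+1,\dots,2,\ N-1,\dots,k+2,\ 1),\\
y'&=(k+1,\dots,1,\ N,\dots,k+2).
\end{align*}
\item[Type II] $k,l\ge0$, $N=k+l+4$,
\begin{align*}
w'&=(k+3,\ k+1,\dots,2,\ N,\ 1,\ N-1,\dots,k+4,\ k+2),\\
y'&=(k+1,\dots,1,\ k+3,\ k+2,\ N,\dots,k+4).
\end{align*}
\item[Type III] $h\ge2$, $N=h+3$,
\[
w'=(N-1,\ N,\ N-2,\dots,3,\ 1,\ 2),\qquad y'=(1,\ N-1,\dots,2,\ N).
\]
\end{description}
By \cite{BW, Cor, KLR, Man1}, in the formulation of \cite[Theorem 6.1]{WY}, $y\in\MM(w)$ if and only if
$w$ and $y$ agree outside a set of positions on which they flatten to one of these pairs, and $\ell(w,y)=\ell(w',y')$.
Let $S_y\subset\Gamma_w$ be the set of points in these positions. It determines $y$.

Every element of $[y,w]$ agrees with $w$ outside these positions.
Flattening identifies $[y,w]$ with $[y',w']$, and $Z_{y,w}$ with $Z_{y',w'}$ together with their Schubert subvarieties \cite[Lemma 2.1 and Theorem 4.2]{WY}.
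In types I and II the slice is the cone over a Segre product of two projective spaces of positive dimension \cite{Cor, Man2}.
According to the type, $P_{y,w}$ equals
\[
1+q+\dots+q^{\min(k,l)},\qquad 1+q,\qquad 1+q^h
\]
(see \cite{BW, Cor, Man2}). The least positive exponent in $P_{y,w}$ is the \emph{height} of $y$.

In all three types, comparing rank functions shows that every coatom of $[e,w']$ lies in $[y',w']$.
Hence the Hasse diagram $C_y$ of $S_y$ is a subgraph of that of $\Gamma_w$, and its edges correspond to the coatoms of $[y,w]$. It has the following shape.

In type I it is a cycle. There are a greatest point $a$ and a least point $c$, with two non-empty chains $\alpha<\beta$ between them.

In type II it is also a cycle. There are two maximal points $a<b$ and two minimal points $c<d$.
The pairs $ad$ and $bc$ are edges, a chain $\alpha$ lies between $a$ and $c$, and a chain $\beta$ lies between $b$ and $d$. These chains may be empty.

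In type III it is a tree. A chain of $h-1$ points lies between two maximal points and two minimal points.

\subsection{Statement}
Theorem \ref{thm: two} follows from \eqref{eq: mono} and the following more general statement.

\begin{theorem} \label{thm: equal}
Let $y\in\MM(w,x)$. Then $P_{x,w}=P_{y,w}$ if and only if
\begin{equation} \label{eq: conds}
\MM(w,x)=\{y\},\qquad\delta(y,x)=0,\qquad\delta(w,x)=\delta(w,y).
\end{equation}
\end{theorem}

\begin{remark}
None of these conditions can be dropped. For $x=e$, only the first one fails for $(w,y)=(34512,13524)$,
only the second for $(653421,632541)$, and only the third for $(526413,216543)$.
\end{remark}

We will prove Theorem \ref{thm: bound} one degree at a time.

\begin{theorem} \label{thm: graded}
Let $x\le w$, $h\ge1$ and $a_h=[q^h]P_{x,w}$. Then $\MM(w,x)$ has at most $\binom{a_h+1}2$ elements of height $h$.
\end{theorem}

With $m=1+\sum_{h\ge1}a_h$ we have
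\[
\sum_{h\ge1}\binom{a_h+1}2=\binom m2-\sum_{1\le h<h'}a_ha_{h'}.
\]
Therefore Theorem \ref{thm: bound} follows from Theorem \ref{thm: graded} and the next example.

\begin{example}
Let $n=m+2$, $w=(3,4,\dots,n,1,2)$ and $x=(1,3,4,\dots,n-1,2,n)$, where the strings now increase.
The variety $X_w$ is given by $V_i\subset\C^{i+2}$ for $i\le m$ and $\C^1\subset V_{n-1}$.
In the opposite cell through $x$, the flags satisfying the first conditions are spanned by the successive vectors
\[
e_1+ue_2+z_1e_3,\qquad e_{i+1}+z_ie_{i+2}\ \ (2\le i\le m),\qquad e_2+ve_n,\qquad e_n.
\]
The last condition then reads $uv=\pm z_1\cdots z_m$.
This hypersurface has the $\binom m2$ singular components $u=v=z_i=z_j=0$.
Blowing up the divisors $u=z_i=0$ in turn gives a small resolution whose central fiber is a chain of $m-1$ lines. Hence $P_{x,w}=1+(m-1)q$.
\end{example}

\subsection{Statement of main technical result}

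\begin{proposition} \label{prop: main}
If $P_{e,w}=1+2q^h$, then $\#\MM(w)\ne2$.
\end{proposition}

Let us deduce Theorem \ref{thm: three}. Its first two assertions are contained in Theorem \ref{thm: bound}.
If there are two components, Proposition \ref{prop: main} says that the two positive exponents of $P_{e,w}$ are distinct.
If there is one component, they are distinct by \cite[Theorem 1.1]{BLZ}.

\begin{remark}
Suppose that $P_{x,w}(1)=3$ and that $\MM(w,x)$ contains two distinct elements, of heights $h_1$ and $h_2$.
Theorem \ref{thm: graded} then forces $P_{x,w}=1+q^{h_1}+q^{h_2}$.
Together with the formula of \cite{BLZ}, this gives $P_{e,w}$ explicitly whenever $P_{e,w}(1)=3$.
\end{remark}

Theorem \ref{thm: equal} is proved in \S\ref{sec: basic} by a weighted count of transpositions.
In \S\ref{sec: graded} we attach to each singular component a linear form on the homology of $X_w$ and show that the squares of these forms are linearly independent.
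This gives Theorem \ref{thm: graded}.
Proposition \ref{prop: main} is proved in \S\ref{sec: main} by examining how two of the graphs $C_y$ can overlap.

\section{Basic case} \label{sec: basic}

\subsection{Gasharov's map}
For $t\in\RR_{(w,x)}$ there is an injection $\RR_{(w,xt)}\to\RR_{(w,x)}\setminus\{t\}$ (see \cite{Gas} and \cite[Theorem 20]{BW}).
Applying it along saturated chains, we get
\begin{equation} \label{eq: gash}
\delta(w,x)\ge\delta(w,z)\ge0\qquad\text{for }x\le z\le w.
\end{equation}
The last two conditions in \eqref{eq: conds} say that along a saturated chain from $x$ to $y$ these injections are bijective, both for $y$ and for $w$.

\subsection{A weighted count}
For $x<w$ and a polynomial $P=\sum c_iq^i$ let
\[
\Lambda_x(P)=\sum_ic_i\,(\ell(w,x)-2i).
\]
The $R$-polynomials satisfy $q^{\ell(w,x)}P_{x,w}(q^{-1})=\sum_zR_{x,z}P_{z,w}$ and $R_{x,x}=1$.
For $z>x$ we have $R_{x,z}(1)=0$, while $R'_{x,z}(1)$ is $1$ if $x^{-1}z$ is a transposition and $0$ otherwise.
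Differentiating at $q=1$ gives the well-known identity behind the Carrell--Peterson criterion \cite{Car}:
\begin{equation} \label{eq: count}
\Lambda_x(P_{x,w})=\sum_{t\in\RR_{(w,x)}}F_w(xt).
\end{equation}

Fix $y\in\MM(w)$ and let $\nu=F_w(y)-1>0$. For $z\le w$ put $G(z)=1+\nu$ if $z\le y$, and $G(z)=1$ otherwise.
By \eqref{eq: mono}, $F_w\ge G$ on $[e,w]$.

\begin{lemma} \label{lem: diff}
For any $x\le y$,
\[
\Lambda_x(P_{x,w}-P_{y,w})=\bigl(\delta(w,x)-\delta(w,y)\bigr)+\nu\,\delta(y,x)+\sum_{t\in\RR_{(w,x)}}(F_w-G)(xt).
\]
The three terms on the right are non-negative, and they all vanish if and only if $P_{x,w}=P_{y,w}$.
\end{lemma}

\begin{proof}
We have $F_w(yt)=1$ for all $t\in\RR_{(w,y)}$. Hence \eqref{eq: count} gives $\Lambda_y(P_{y,w})=\ell(w,y)+\delta(w,y)$, and so
\[
\Lambda_x(P_{y,w})=\Lambda_y(P_{y,w})+(1+\nu)\ell(y,x)=\ell(w,x)+\nu\,\ell(y,x)+\delta(w,y).
\]
On the other hand, $\sum_{t\in\RR_{(w,x)}}G(xt)=\#\RR_{(w,x)}+\nu\,\#\RR_{(y,x)}$. The formula now follows from \eqref{eq: count}.
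Its terms are non-negative by \eqref{eq: gash} and because $F_w\ge G$.
Finally, $P_{x,w}-P_{y,w}$ has non-negative coefficients and degree less than $\ell(w,x)/2$, so $\Lambda_x$ vanishes on it only if it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm: equal}}
Assume \eqref{eq: conds} and argue by induction on $\ell(y,x)$. The first two terms in Lemma \ref{lem: diff} vanish. Let $t\in\RR_{(w,x)}$.
If $xt\not\le y$, then $\MM(w,xt)$ is empty and $F_w(xt)=1=G(xt)$.
If $xt\le y$, then $xt$ inherits \eqref{eq: conds} by \eqref{eq: gash}, so $F_w(xt)=G(xt)$ by induction.
Thus the third term vanishes too, and $P_{x,w}=P_{y,w}$.

Conversely, suppose that $P_{x,w}=P_{y,w}$. Lemma \ref{lem: diff} gives the last two conditions in \eqref{eq: conds}.
Suppose that $\MM(w,x)$ contains some $\tilde y\ne y$, and let $z$ be a maximal element of $[x,y]\cap[x,\tilde y]$.
Since $z<\tilde y$, there is $t\in\RR_{(\tilde y,z)}$. By maximality $zt\not\le y$, so $F_w(zt)>1=G(zt)$.
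By Lemma \ref{lem: diff}, $P_{z,w}\ne P_{y,w}$. Since $x\le z\le y$, this contradicts \eqref{eq: mono}. \qed

\section{Proof of Theorem \ref{thm: graded}} \label{sec: graded}

\subsection{Four points determine a component}

\begin{lemma} \label{lem: four}
Let $y\in\MM(w)$ have height $1$. Then $C_y$ has two edges whose four endpoints do not all lie in $S_{\tilde y}$ for any other $\tilde y\in\MM(w)$ of height $1$.
\end{lemma}

\begin{proof}
Each step of a saturated chain from $y$ to $w$ changes the rank function only on the rectangle spanned by the two exchanged points.
Since the step is a cover, this rectangle contains no further point of the graph. Hence
\begin{equation} \label{eq: level}
\Gamma_w\setminus S_y\subset L_{(w,y)}.
\end{equation}
For $p\in\Gamma_w\setminus S_y$ let $i$ (resp., $j$) be the number of points of $S_y$ with smaller position (resp., value) than $p$.
Then \eqref{eq: level} says that $(i,j)\in L_{(w',y')}$.

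Suppose that $y$ is of type I. For $1\le i,j<N$, the formulas of \S\ref{sec: comps} show that $(i,j)\in L_{(w',y')}$ if and only if
\[
i+j\le k+1\qquad\text{or}\qquad(N-i)+(N-j)\le l+1.
\]
In the first case $p<p'$ for some $p'\in\alpha$, and in the second case $p>p'$ for some $p'\in\beta$.
Let $I=\{p\in\Gamma_w:a\succ p\succ c\}$. Let $f$ be the point of $\alpha$ of largest value and $g$ the point of $\beta$ of smallest value.
It follows that no point of $I$ has a value strictly between those of $f$ and $g$.
Moreover, $\alpha$ consists of the $<$-maximal points among the points of $I$ whose value is at most that of $f$,
and $\beta$ consists of the $<$-minimal points of the rest of $I$. So $a$, $c$ and $f$ determine $y$.

We take the edges $af$ and $gc$. Their endpoints have the pattern $4231$, which does not occur in type II.
If they lie in $S_{\tilde y}$, then $\tilde y$ is of type I and, with the obvious notation, $\tilde a=a$, $\tilde c=c$, $f\in\tilde\alpha$ and $g\in\tilde\beta$.
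The value of $\tilde f\in I$ is at least that of $f$ and less than that of $g$. Hence $\tilde f=f$ and $\tilde y=y$.

Suppose that $y$ is of type II. Let $I$ be the set of points of $\Gamma_w$ whose position is strictly between those of $a$ and $b$,
and whose value is strictly between those of $c$ and $d$.
For $p\in I\setminus S_y$ we have $1\le i,j\le k+1$, and in this range $(i,j)\in L_{(w',y')}$ if and only if $i+j\le k+1$.
As before, $\alpha$ is the set of $<$-maximal points of $I$. By symmetry, $\beta$ is also determined by $a,b,c,d$.

We take the edges $ad$ and $bc$. Their endpoints have the pattern $3412$, which does not occur in type I and occurs exactly once in type II.
So if they lie in $S_{\tilde y}$, they are $\tilde a,\tilde b,\tilde c,\tilde d$, and $\tilde y=y$.
\end{proof}

\subsection{A linear form attached to a component}
Fix $h\ge1$. Let $X=X_w$ and $H=H_{2\ell(w)-2h}(X;\Q)$. The classes $[X_z]$ with $z\le w$ and $\ell(w,z)=h$ form a basis of $H$.

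Let $y\in\MM(w)$ have height $h$. The slice $Z=Z_{y,w}$ is a cone with an isolated singularity, and $2h<\dim Z$.
Hence $H^{2h}(Z\setminus\{y\};\Q)$ is the local intersection cohomology of $X$ at $y$ in degree $2h$. By \S\ref{sec: comps} it is one-dimensional.
Restricting to the smooth open set $Y_y\times(Z\setminus\{y\})$ and applying Poincar\'e duality, we get a linear form
\[
\xi_y:H\to H^{2h}(Z\setminus\{y\};\Q)\simeq\Q.
\]
Clearly $\xi_y([X_z])=0$ unless $y\le z$.

\begin{lemma} \label{lem: span}
The forms $\xi_y$, for $y\in\MM(w,x)$ of height $h$, span a space of dimension at most $a_h$.
\end{lemma}

\begin{proof}
Normalize the intersection complex of $X$ to be $\Q$ in degree $0$ on the smooth locus, and let $\HH$ be its cohomology sheaf in degree $2h$.
Its stalk $\HH_x$ has dimension $a_h$.
The natural map $IH^{2h}(X;\Q)\to H$ is onto, since classes of algebraic cycles lift to rational intersection homology \cite{BBFGK}.
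The pullback of $\xi_y$ under this map takes a class to its germ in $\HH_y$.

If a class has zero germ at $x$, then it has zero germ at all nearby points, and hence at some point of $Y_y$.
As $\HH$ is locally constant on the connected set $Y_y$, the germ at $y$ is zero as well.
So all these pullbacks vanish on the kernel of $IH^{2h}(X;\Q)\to\HH_x$, whose codimension is at most $a_h$.
\end{proof}

\begin{lemma} \label{lem: pair}
Let $y\in\MM(w)$ have height $h$. There are $z_1,z_2\le w$ of length $\ell(w)-h$ such that, for $\tilde y\in\MM(w)$ of height $h$,
\[
\xi_{\tilde y}([X_{z_1}])\,\xi_{\tilde y}([X_{z_2}])\ne0\iff\tilde y=y.
\]
\end{lemma}

\begin{proof}
If the product is non-zero, then $z_1,z_2\in[\tilde y,w]$. So $S_{\tilde y}$ contains every point of $\Gamma_w$ at which $z_1$ or $z_2$ differs from $w$.

Let $h=1$. We regard $\xi_y$ as a function on the edges of the Hasse diagram of $\Gamma_w$. It is supported on the cycle $C_y$.
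It is not zero, because the second cohomology of a punctured Segre cone is spanned by the class of a divisor, and we may take the closure in $X$ of the product of this divisor with $Y_y$.

On the other hand, $\xi_y$ vanishes on $c_1(V_i/V_{i-1})\cap[X]$, since $Y_y\times Z$ is contractible.
By Monk's formula, this class is the sum, with signs $\pm1$, of the edges at the point $(i,w(i))$.
Thus the values of $\xi_y$ on adjacent edges of $C_y$ agree up to sign, and so none of them is zero.
We take for $z_1,z_2$ the coatoms corresponding to the two edges of Lemma \ref{lem: four}.

Let $h\ge2$, so that $y$ is of type III. Let $z_1,z_2\in[y,w]$ flatten to $(N-1,\dots,1,N)$ and $(1,N,\dots,2)$.
The opposite cell through $y'$ consists of the matrices
\[
\begin{pmatrix}1&0&0\\u&J&0\\s&v&1\end{pmatrix},
\]
where $J$ is the antidiagonal permutation matrix of size $h+1$.
The variety $X_{w'}$ is given by $V_1\subset\C^{N-1}$ and $\C^1\subset V_{N-1}$, that is, by $s=vJu=0$.
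So $Z$ is the cone over a smooth quadric $Q$ of dimension $2h$.
The subvarieties belonging to $z_1$ and $z_2$ are $v=0$ and $u=0$, which are cones over maximal linear subspaces of $Q$.

The class of such a subspace is not a rational multiple of the $h$-th power of the hyperplane class. Hence its image in $H^{2h}(Z\setminus\{y\};\Q)$ is non-zero.
Finally, at each point of $S_y$ at least one of $z_1,z_2$ differs from $w$.
So if the product for $\tilde y$ is non-zero, then $S_y\subset S_{\tilde y}$. Both sets have $h+3$ points, whence $\tilde y=y$.
\end{proof}

\subsection{Conclusion of proof}
We finish with the standard device of passing to symmetric squares, as in Gerzon's bound for equiangular lines.
Let $V$ be the span in Lemma \ref{lem: span}.
Suppose that $\sum c_y\,\xi_y\otimes\xi_y=0$, the sum being over the elements of $\MM(w,x)$ of height $h$.
Evaluating at the pair of classes that Lemma \ref{lem: pair} attaches to $y$, we get $c_y=0$.
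Thus the tensors $\xi_y\otimes\xi_y$ are linearly independent.
They lie in the symmetric square of $V$, which has dimension at most $\binom{a_h+1}2$. \qed

\section{Proof of Proposition \ref{prop: main}} \label{sec: main}

\subsection{Notation and auxiliary results}
We need two more ways of showing that $\kappa\ge4$.

\begin{lemma} \label{lem: glue}
Let $S=A\sqcup D\sqcup B$ be a subset of the graph of a permutation.
Assume that $A$ and $B$ are connected posets and that no point of $A$ is comparable with a point of $B$.
Assume also that $D$ is a non-empty chain whose greatest point is $\prec$ some point of $A$ and $\prec$ some point of $B$.
Then $\kappa(S)\ge\kappa(A\cup D)\,\kappa(D\cup B)$.
\end{lemma}

\begin{proof}
We may assume that $S=\Gamma_w$. By connectedness, either $A<B$ or $B<A$, say the former.
Then $A$ occupies the first $i=\#A$ positions, and $B$ occupies the values greater than $j=i+\#D$.
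Let $u\in S_j\subset S_n$ agree with $w$ on $[1,i]$ and decrease on $[i+1,j]$. As an element of $S_j$, it is the pattern of $A\cup D$.

On the positions after $i$, $w$ flattens to $v=w_{D\cup B}$ and $u$ flattens to the longest element $z$ of $S_{\#D}$.
The $\#D$ smallest values of $v$ appear in decreasing order, so $P_{z,v}=P_{e,v}$.
By \eqref{eq: BB}, $F_w(u)\ge\kappa(D\cup B)$. In particular $u\le w$.

Every element of $[u,w]$ agrees with $w$ on $[1,i]$, so $u$ is maximal in $[e,w]\cap S_j$.
Applying \eqref{eq: BB} again, we get $F_w(e)\ge F_w(u)\,\kappa(A\cup D)$.
\end{proof}

\begin{lemma} \label{lem: six}
If the poset $S$ is isomorphic to $\Gamma_w$, or to its dual, for one of the six permutations $w$ below, then $\kappa(S)\ge4$.
\[
\begin{array}{c|cc|ccc|c}
w&y_1&y_2&\ell(w)&\ell(y_1)&\ell(y_2)&\#\RR_{(w,e)}\\ \hline
52341&21543&32154&7&4&4&10\\
351624&132654&321546&7&4&4&10\\
523614&215634&321546&8&5&4&12\\
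461352&143652&431265&9&6&6&12\\
642531&432651&621543&12&9&9&15\\
5274163&2175463&5243176&12&9&9&17
\end{array}
\]
\end{lemma}

\begin{proof}
The order $<$ is a transitive orientation of the incomparability graph of $\succ$.
In each of the six cases such an orientation is unique up to reversal and automorphisms of the poset.
Indeed, the graphs of $351624$, $461352$ and $5274163$ are prime, so Gallai's theorem \cite{Gal} applies.
The graph of $523614$ is obtained from a prime graph by doubling a vertex.
Apart from isolated vertices, the graphs of $52341$ and $642531$ are a triangle and a path.
By symmetry we may therefore assume that $S=\Gamma_w$.

In each row the Hasse diagram is connected and has $n+1$ edges, so $[q]P_{e,w}=2$. Also, $y_1,y_2\in\MM(w)$ by \S\ref{sec: comps}.
The last column is computed from the fact that the transposition of $i<j$ is $\le w$ if and only if $j\le\max w([1,i])$ and $j\le\max w^{-1}([1,i])$.

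Suppose that $\kappa(S)\le3$. Then $P_{e,w}=1+2q$.
We have $F_w\ge2$ on $[e,y_1]\cup[e,y_2]$, and $F_w\ge3$ on $[e,y_1]\cap[e,y_2]$ by Theorem \ref{thm: equal}. Thus \eqref{eq: count} and \eqref{eq: gash} give
\[
3\ell(w)-4=\sum_{t\in\RR_{(w,e)}}F_w(t)\ge\#\RR_{(w,e)}+\ell(y_1)+\ell(y_2).
\]
This fails in every row.
\end{proof}

From now on we assume, for a contradiction, that $P_{e,w}=1+2q^h$ and $\MM(w)=\{y_1,y_2\}$ with $y_1\ne y_2$.
By \eqref{eq: mono} both components have height $h$.
Write $T_j=S_{y_j}$, $C_j=C_{y_j}$ and $S=T_1\cup T_2$. By \eqref{eq: patterns},
\begin{equation} \label{eq: small}
\begin{gathered}
\text{every subset of $\Gamma_w$ has $\kappa\le3$ and $\gamma\le2$,}\\
\text{and any two subsets with $\kappa>1$ intersect.}
\end{gathered}
\end{equation}

\begin{lemma} \label{lem: extreme}
If $p\in T_1\cap T_2$ is a minimal or a maximal point of $S$, then $\kappa(S\setminus\{p\})=1$.
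\end{lemma}

\begin{proof}
By duality let $p$ be minimal. Let $z$ be obtained from $w$ by arranging the entries in $S\setminus\{p\}$ increasingly.
If $\kappa(S\setminus\{p\})>1$, then $F_w(z)>1$ by \eqref{eq: BB}, so $z\le y_j$ for some $j$.
Choose an edge of $C_j$ at $p$, and let $u$ be the corresponding coatom of $[y_j,w]$. Then $z\le u$.

Both $z$ and $u$ agree with $w$ outside the positions of $S$, so their flattenings on these positions satisfy $z'\le u'$.
Let $(i_0,j_0)$ be the flattened point $p$, and consider the quadrant of positions $\ge i_0$ and values $\le j_0$.
The only point of $w_S$ in it is $(i_0,j_0)$. Hence $u'$ has no point in it, whereas $z'$ has at least one.
Thus $r_{z'}(i_0-1,j_0)<r_{u'}(i_0-1,j_0)$, a contradiction.
\end{proof}

\subsection{The case $h=1$}
The cycles $C_1$ and $C_2$ are distinct, and they meet by \eqref{eq: small}.
The first Betti number of $C_1\cup C_2$ is one more than the number of connected components of $C_1\cap C_2$.
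Since $\gamma(S)\le2$, it follows that $\pi=C_1\cap C_2$ is a path, possibly a single point, and that $C_1\cup C_2$ is the whole Hasse diagram of $S$. In particular,
\begin{equation} \label{eq: through}
\text{any relation between $T_1\setminus\pi$ and $T_2\setminus\pi$ passes through a point of $\pi$.}
\end{equation}

An interior point of $\pi$ has degree two, and removing it leaves a cycle. By Lemma \ref{lem: extreme} it is neither minimal nor maximal.
Hence $\pi$ is a chain. Let $s$ be its greatest point and $s'$ its least point.

Choose a maximal chain $E_j$ of $T_j$ containing $\pi$, with greatest point $a_j$ and least point $c_j$.
If $y_j$ is of type I, choose an interior point $v_j$ of $E_j$ and a point $f_j\in T_j\setminus E_j$, and put $K_j=\{a_j,v_j,f_j,c_j\}$.
If it is of type II, let $b_j$ and $d_j$ be the other maximal and the other minimal point of $T_j$, and put $K_j=\{a_j,b_j,c_j,d_j\}$.
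The pattern of $K_j$ is $4231$ or $3412$, so $K_1$ meets $K_2$.

We call $f_j,b_j,d_j$ the \emph{outer} points. Their only relations with the points of $E_j$ are
\begin{equation} \label{eq: outer}
a_j\succ f_j\succ c_j,\qquad a_j\succ d_j,\qquad b_j\succ c_j.
\end{equation}
Say that the top is \emph{closed} if $s\in\{a_1,a_2\}$, and that the bottom is closed if $s'\in\{c_1,c_2\}$.
In each of the following cases we contradict \eqref{eq: small}. The posets that appear are determined by \eqref{eq: through} and \eqref{eq: outer}.

\begin{enumerate}
\item Neither end is closed.

A point of $K_1\cap K_2$ lies in $\pi$. So both components are of type I and $v_1=v_2$.
Then $K_1\cup K_2$ is the poset of $5274163$, and Lemma \ref{lem: six} applies.

\item Exactly one end is closed. By duality we may assume that it is the bottom.

The set $D=\{p\in S:p\preceq s\}$ is a chain.
The sets $A=T_1\setminus D$ and $B=T_2\setminus D$ are connected, since each is a cycle with a path removed.
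They contain $a_1\succ s$ and $a_2\succ s$ respectively, and there are no relations between them by \eqref{eq: through}.
Lemma \ref{lem: glue} gives $\kappa(S)\ge\kappa(T_1)\kappa(T_2)\ge4$.

\item Both ends are closed and $s=s'$.

We may assume that $s=a_1=c_2$. Then $s$ covers two points of $T_1$ and is covered by two points of $T_2$.
When $s$ is removed, its four edges are replaced by four new edges between these points. Hence $\gamma(S\setminus\{s\})=3$.

\item Both ends are closed and $s\ne s'$.

Now $E_1\cup E_2$ is a chain. Let $a$ and $c$ be its greatest and least points.
A relation between outer points of different cycles would force $c_1=a_2$ or $c_2=a_1$, and hence $s=s'$. So there is no such relation.
Let $K$ consist of $a$, $c$ and the outer points. In each subcase Lemma \ref{lem: six} applies.
\begin{enumerate}
\item Both components are of type II. Then $K$ is the poset of $351624$.

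\item At least one component is of type I, and $\pi$ has an interior point $v$.
Then $K\cup\{v\}$ is the poset of $52341$ if both are of type I, and of $523614$ otherwise.

\item At least one component, say $y_1$, is of type I, and $\pi$ is a single edge.
Since $E_1\ne\pi$, we may assume by duality that $c_1\ne s'$. Then $c_2=s'$.
If $y_2$ is of type II, then $K\cup\{s'\}$ is the poset of $461352$.
If $y_2$ is of type I, then $E_2\ne\pi$ gives $a_2\ne s$, so $a_1=s$. In this case $K\cup\{s,s'\}$ is the poset of $642531$.
\end{enumerate}
\end{enumerate}

\subsection{Conclusion of proof}
Let $h\ge2$. By \eqref{eq: gamma} the Hasse diagram of $\Gamma_w$ is a forest.
The four leaves of the tree $C_j$ form a set $K_j$ with pattern $3412$, so there is a point $p\in K_1\cap K_2$.
It follows that $C_1\cap C_2$ and $C_1\cup C_2$ are trees, and that the latter is the Hasse diagram of $S$.
Up to duality there are two cases.

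\begin{enumerate}
\item The point $p$ is maximal in $T_1$ and minimal in $T_2$.

The edges of $C_1$ and $C_2$ at $p$ are different, so $T_1\cap T_2=\{p\}$.
Consider the six points of $(K_1\cup K_2)\setminus\{p\}$. Three of them are minimal and three are maximal.
The two maximal points from $K_2$ cover all three minimal points, and the one from $K_1$ covers two of them.
So $\gamma=3$, contrary to \eqref{eq: small}.

\item The point $p$ is maximal in both $T_1$ and $T_2$, and hence in $S$.

If $T_1\cap T_2=\{p\}$, the dual of Lemma \ref{lem: glue} with $D=\{p\}$ gives $\kappa(S)\ge4$.
So $p$ has the same neighbor $g$ in $C_1$ and in $C_2$. Let $b_j$ be the other maximal point of $T_j$. It covers $g$.
If $b_1\ne b_2$, then these two points and the minimal points of $T_1$ form a pattern $3412$ in $S\setminus\{p\}$, contrary to Lemma \ref{lem: extreme}.
Hence $b_1=b_2$.

The minimal points of $T_1$ and of $T_2$ are all at distance $h-1$ from $g$. They are therefore minimal in $S$.
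If there are four of them, then together with $p$ and $b_1$ they form a set with $\gamma=3$, contrary to \eqref{eq: small}.
If there are three, then removing the common one from $S$ leaves a pattern $3412$, contrary to Lemma \ref{lem: extreme}.
If there are two, then $T_1=T_2$, contrary to $y_1\ne y_2$.
\end{enumerate}
This proves Proposition \ref{prop: main}, and with it Theorem \ref{thm: three}. \qed

\begin{thebibliography}{99}

\bibitem{BBFGK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, O.~Gabber and L.~Kaup,
\emph{Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection}, Ann. of Math. (2) \textbf{141} (1995), 147--179.

\bibitem{BB} S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.
Numbering as in arXiv:math/0202252.

\bibitem{BW} S.~Billey and G.~Warrington, \emph{Maximal singular loci of Schubert varieties in $SL(n)/B$}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3915--3945.

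\bibitem{BMB} M.~Bousquet-M\'elou and S.~Butler, \emph{Forest-like permutations}, Ann. Comb. \textbf{11} (2007), 335--354.

\bibitem{BM} T.~Braden and R.~MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001), 533--551.

\bibitem{BLZ} G.~Burrull, Z.~A.~Li and S.~Zeng,
\emph{Kazhdan--Lusztig polynomials for permutations with $P_{\mathrm{id},w}(1)=3$ and irreducible singular locus}, arXiv:2610.32832.

\bibitem{Car} J.~Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties},
Proc. Sympos. Pure Math. \textbf{56} (1994), 53--61.

\bibitem{Cor} A.~Cortez, \emph{Singularit\'es g\'en\'eriques et quasi-r\'esolutions des vari\'et\'es de Schubert pour le groupe lin\'eaire},
Adv. Math. \textbf{178} (2003), 396--445.

\bibitem{Deo} V.~Deodhar, \emph{Local Poincar\'e duality and nonsingularity of Schubert varieties}, Comm. Algebra \textbf{13} (1985), 1379--1388.

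\bibitem{Dou} M.~Dou, \emph{The Woo--Yong conjecture}, arXiv:2611.09237.

\bibitem{Dy} M.~Dyer, \emph{On coefficients of $q$ in Kazhdan--Lusztig polynomials}, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997.

\bibitem{GG} C.~Gaetz and Y.~Gao, \emph{On the minimal power of $q$ in a Kazhdan--Lusztig polynomial}, arXiv:2303.13695.

\bibitem{Gal} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem{Gas} V.~Gasharov, \emph{Sufficiency of Lakshmibai--Sandhya singularity conditions for Schubert varieties}, Compositio Math. \textbf{126} (2001), 47--56.

\bibitem{Irv} R.~Irving, \emph{The socle filtration of a Verma module}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 47--65.

\bibitem{KLR} C.~Kassel, A.~Lascoux and C.~Reutenauer, \emph{The singular locus of a Schubert variety}, J. Algebra \textbf{269} (2003), 74--108.

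\bibitem{KL79} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{KL80} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem{LS} V.~Lakshmibai and C.~S.~Seshadri, \emph{Singular locus of a Schubert variety}, Bull. Amer. Math. Soc. \textbf{11} (1984), 363--366.

\bibitem{Lap} E.~Lapid, \emph{A tightness property of relatively smooth permutations}, arXiv:1710.06115.

\bibitem{Man1} L.~Manivel, \emph{Le lieu singulier des vari\'et\'es de Schubert}, Internat. Math. Res. Notices (2001), no.~16, 849--871.

\bibitem{Man2} L.~Manivel, \emph{Generic singularities of Schubert varieties}, arXiv:math/0105239.

\bibitem{Woo} A.~Woo, \emph{Permutations with Kazhdan--Lusztig polynomial $P_{id,w}(q)=1+q^h$}, with an appendix by S.~Billey and J.~Weed,
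Electron. J. Combin. \textbf{16} (2009), no.~2, R10.

\bibitem{WY} A.~Woo and A.~Yong, \emph{Governing singularities of Schubert varieties}, J. Algebra \textbf{320} (2008), 495--520.

\end{thebibliography}

\end{document}
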